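# A short proof that the affine Kazhdan–Lusztig basis of type A is tabular

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. M. Green proved that the Kazhdan–Lusztig basis of the extended affine Hecke algebra of type A is a tabular basis. His proof rests on Xi's matrix description of the asymptotic ring, which rests in turn on the Shi–Lusztig classification of cells. We give a proof that uses neither. Beyond facts valid for all affine Weyl groups, it needs only insertion into a single increasing row and one anti-automorphism.

## 1. Introduction

Fix $n\ge3$. Let $\widetilde W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$. Let $s_i$ interchange $i+kn$ and $i+1+kn$ for all $k$, and let $\omega(i)=i+1$. The $s_i$ generate the Coxeter group $W_a$ of type $\widetilde A_{n-1}$, and $\widetilde W=\langle\omega\rangle\ltimes W_a$.

Throughout, $W=\Omega\ltimes W_a$ is either $\widetilde W/\langle\omega^n\rangle$ or $\widetilde W$. Its Hecke algebra over $\mathcal A=\mathbb Z[v,v^{-1}]$ is denoted by $H$.

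**Theorem.** *The Kazhdan–Lusztig basis of $H$ is a tabular basis, and its distinguished involutions as a tabular basis are Lusztig's distinguished involutions. The table algebras that occur are commutative.*

For $\Omega=\mathbb Z/n$, the first sentence is Green's main theorem [G, Theorem 3.4.5]. The case $\Omega=\mathbb Z$ is indicated in [G, §4.4].

### Previous proofs

The difficulty is to show that the asymptotic ring of each two-sided cell is a full matrix ring, compatibly with its basis. Green quotes this from Xi [X, Theorem 2.3.2]. Xi's proof combines the explicit description of the cells by Shi [S] and Lusztig [L1] with a study of structure constants under star operations [X, §1.4].

Kim and Pylyavskyy [KP] make Xi's isomorphism canonical. They build on the work of Shi and Xi and on the affine matrix-ball construction (see [CLP]). Chapelier-Laget, Guilhot, Little and Parkinson give a new construction of the asymptotic ring, but quote Xi for the matrix reduction [CGLP, Theorem 7.1]. Bezrukavnikov and Ostrik [BO] treat all affine types using perverse sheaves and tensor categories.

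### What is new

The contribution is a proof of the matrix structure, and hence of the theorem, that does not determine the cells. It has three steps.

1. Knuth moves and rotation give basis-preserving isomorphisms between left cell modules of the asymptotic ring.
2. These moves sort every affine permutation into increasing order. Applied on both sides, they reach an element $x$ that is shortest in $S_nxS_n$.
3. For such an element, $x$ and $x^{-1}$ lie in the same left cell.

No partitions, tableaux, chain invariants or affine Robinson–Schensted correspondence are needed.

From Kazhdan–Lusztig theory we quote only the general facts (K1)–(K5) below, which also underlie Green's proof. They do not contain the theorem, since they hold in type $B_2$, where its analogue fails. Indeed, tabularity forces all intersections of a left cell and a right cell within one two-sided cell to have the same size. In type $B_2$, the sets $\{s,srs\}$ and $\{sr\}$ are two such intersections.

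The individual tools have precedents. Step 1 is a form of the star operation results of [KL, §4] and [X, §1.4]. We derive it from Lusztig's bimodule, which is used in a similar way for cactus group actions in [DP]. Step 2 uses Schensted's row bumping, expressed by Knuth's relations [K]. Alternating it with rotation is in the spirit of Lascoux–Schützenberger cyclage (see [B]). Step 3 is a form of the Lusztig–Xi theorem on canonical left cells [LX], and we prove it by Gelfand's trick. All three steps are proved in full.

## 2. Definitions and standard facts

### Tabular bases

We recall the definition from [G, §1.1]. A *normalized table algebra* over $\mathbb Z$ is a ring $\Gamma$ with a $\mathbb Z$-basis $B\ni1$ such that:

- the structure constants are nonnegative;
- there is an involutory anti-automorphism $b\mapsto\bar b$ preserving $B$;
- for $b,b',b''\in B$, the coefficient of $b''$ in $bb'$ equals that of $b$ in $b''\overline{b'}$.

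Consider an $\mathcal A$-algebra with a given basis. For a basis element $Z$, let $\mathbf a(Z)$ be the largest degree in $v$ of the coefficient of $Z$ in a product $XY$ of basis elements. Let $\gamma_{X,Y}^Z$ be the coefficient of $v^{\mathbf a(Z)}Z$ in $XY$. The basis is *tabular* if the following hold.

**(A1)** There are a finite poset $\Lambda$, finite sets $M(c)$ and normalized table algebras $(\Gamma(c),B(c))$ for $c\in\Lambda$, such that the basis is labelled bijectively as
$$\{C^b_{d,e}: c\in\Lambda,\ d,e\in M(c),\ b\in B(c)\}.$$
The identity belongs to the basis. (Green allows, more generally, a suitable family of orthogonal idempotents.) We extend the notation $C^b_{d,e}$ linearly in $b$.

**(A2)** The $\mathcal A$-linear map $*:C^b_{d,e}\mapsto C^{\bar b}_{e,d}$ is an anti-automorphism.

**(A3)** For every element $h$ of the algebra,
$$hC^b_{d,e}\equiv\sum_{d'\in M(c)}C^{\,r_h(d',d)b}_{d',e}$$
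modulo the span of the basis elements attached to elements of $\Lambda$ smaller than $c$. Here $r_h(d',d)\in\mathcal A\otimes\Gamma(c)$ is independent of $b$ and $e$.

**(A4)** For $X=C^b_{d,e}$, $Y=C^{b'}_{d',e'}$ and $Z=C^{b''}_{d'',e''}$, we have $\gamma_{X,Y}^Z\ne0$ if and only if $d''=d$, $e=d'$, $e''=e'$ and $b''$ occurs in $bb'$. If these conditions hold and $b=b'=b''=1$, then $\gamma_{X,Y}^Z=1$.

**(A5)** There is an $\mathcal A$-linear form $\tau$ with $\tau(hh')=\tau(h'h)$ and $\tau(h^*)=\tau(h)$ that has the following property. For a basis element $X$, the value $\tau(v^{\mathbf a(X)}X)$ is congruent modulo $v^{-1}\mathbb Z[v^{-1}]$ to $1$ if $X$ has the form $C^1_{d,d}$, and to $0$ otherwise.

The elements $C^1_{d,d}$ are the *distinguished involutions* of the tabular basis.

### Kazhdan–Lusztig theory

Normalize the standard basis of $H$ by $(T_s-v)(T_s+v^{-1})=0$, so that our $T_w$ is Green's $v^{-\ell(w)}T_w$. The Kazhdan–Lusztig element $C_w=\sum_y p_{y,w}T_y$ is the unique bar-invariant element with $p_{w,w}=1$ and $p_{y,w}\in v^{-1}\mathbb Z[v^{-1}]$ for $y\ne w$. Let $\mu(y,w)$ be the coefficient of $v^{-1}$ in $p_{y,w}$. Write
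$$C_xC_y=\sum_z h_{x,y,z}C_z,$$
and let $\mathbf a(z)$ and $\gamma_{x,y}^z$ be the quantities defined above for this basis.

The preorder $\le_L$ is generated by the relations $z\le_Ly$ for $h_{x,y,z}\neq0$. Put $x\le_Ry$ if $x^{-1}\le_Ly^{-1}$, and let $\le_{LR}$ be generated by $\le_L$ and $\le_R$. The classes of the associated equivalence relations $\sim_L,\sim_R,\sim_{LR}$ are the left, right and two-sided cells. Let $R(w)$ be the set of simple reflections $s$ with $ws<w$.

By uniqueness of the basis, $C_{\alpha w\beta}=T_\alpha C_wT_\beta$ for $\alpha,\beta\in\Omega$. For the same reason, an anti-automorphism $\theta$ of $W$ that preserves $\Omega$ and the set of simple reflections induces an anti-automorphism $C_w\mapsto C_{\theta(w)}$ of $H$. Such a $\theta$ therefore preserves $\mathbf a$ and interchanges $\sim_L$ with $\sim_R$. We write $*$ for the map induced by inversion.

Fact (K1) is in [KL, §2.3 and Proposition 2.4]. The others are Lusztig's [L2]. The labels P1–P15 refer to [L3, 14.2], and these properties are proved for equal parameters in [L3, Chapter 15].

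**(K1)** If $ws>w$, then
$$C_wC_s=C_{ws}+\sum_{z<w,\ zs<z}\mu(z,w)C_z.$$
If $z<w$ and $r\in R(w)\setminus R(z)$, then $\mu(z,w)$ is $1$ for $z=wr$ and $0$ otherwise. The set $R(w)$ is constant on left cells.

**(K2)** The function $\mathbf a$ is finite. If $x\le_Ly$, then $\mathbf a(x)\ge\mathbf a(y)$, with equality only if $x\sim_Ly$. (P4, P9.)

**(K3)** We have $\deg p_{1,w}\le-\mathbf a(w)$. The elements attaining equality form a finite set $\mathcal D$ of involutions, *Lusztig's distinguished involutions*. For $d\in\mathcal D$, the leading coefficient of $p_{1,d}$ is $1$. The left cell of any $w$ contains exactly one element of $\mathcal D$, which we denote by $d_w$. (P1, P6, P13; [L2, 1.4]; [L3, 18.2].)

**(K4)** The rule $t_xt_y=\sum_z\gamma_{x,y}^zt_z$ defines an associative ring $J$ with $\mathbb Z$-basis $(t_w)_{w\in W}$. We have $\gamma_{x,y}^z=\gamma_{z,y^{-1}}^x\ge0$. For $d\in\mathcal D$, the product $t_wt_d$ is $t_w$ if $d=d_w$, and is $0$ otherwise. (P7; [L3, 15.1, 18.3].)

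**(K5)** The $\mathcal A$-linear operators on $\mathcal A\otimes J$ given by
$$C_x\cdot t_y=\sum_{z:\ \mathbf a(z)=\mathbf a(y)}h_{x,y,z}t_z$$
commute with right multiplication by $J$. (This is the leading term of P15; see [L3, 18.9].)

These facts are usually stated for $W_a$. They pass to $W$ because
$$h_{\alpha x\beta,\ \beta^{-1}y\beta',\ \alpha z\beta'}=h_{x,y,z}\qquad(\alpha,\beta,\beta'\in\Omega).$$
Indeed, this gives $\mathbf a(\alpha z\beta)=\mathbf a(z)$. The left cells of $W$ are the sets $\Omega L$ with $L$ a left cell of $W_a$, and $\mathcal D$ is unchanged. The rings $H$ and $J$ are the crossed products of their $W_a$-versions with $\Omega$.

The map $t_w^*=t_{w^{-1}}$ is an anti-automorphism of $J$, and applying $*$ gives the mirror image of each fact. In particular, there are operators $t_y\mapsto t_y\cdot C_x$ commuting with left multiplication by $J$. We note three immediate consequences.

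- By (K2), $\mathbf a$ is constant along any chain of $\le_L$ and $\le_R$ steps whose ends lie in the same two-sided cell. Hence $\sim_{LR}$ is generated by $\sim_L$ and $\sim_R$.
- Extend (K5) linearly to $h\in H$. By (K2), $h\cdot t_y$ is obtained from $hC_y$ by deleting the terms in two-sided cells strictly below that of $y$ and writing $t_z$ for $C_z$.
- By (K4), the $t_d$ with $d\in\mathcal D$ are orthogonal idempotents. The left ideal $Jt_e$ has basis $\{t_w:d_w=e\}$, and $t_dJt_e$ has basis $\{t_w:d_{w^{-1}}=d,\ d_w=e\}$.

## 3. The left cells in a two-sided cell are isomorphic

For $d,e\in\mathcal D$, write $d\approx e$ if there is an isomorphism of left $J$-modules $Jt_d\to Jt_e$ that maps basis onto basis. This is an equivalence relation.

Represent $w\in\widetilde W$ by its *window* $[w(1),\dots,w(n)]$. For an element of the quotient group, use any lift. Call $w$ *increasing* if its window is increasing. Since $ws_i<w$ exactly when $w(i)>w(i+1)$, this means $R(w)\subseteq\{s_0\}$. By (K1), being increasing depends only on the left cell.

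A *move* is one of the following operations.

- **Rotation:** replace $w$ by $w\omega=[w(2),\dots,w(n),w(1)+n]$.
- **Knuth move:** on three consecutive window entries, apply $bac\leftrightarrow bca$ or $cab\leftrightarrow acb$, where $a<b<c$. That is, swap two adjacent entries when an entry next to the pair lies between them in value.

**Lemma 1.** *If a move takes $w$ to $w'$, then $w\sim_Rw'$ and $d_w\approx d_{w'}$.*

*Proof.* We first show that the move is an instance of a bijection $\sigma:X\to Y$ between unions of left cells, such that $\sigma(x)\sim_Rx$ and the map $f:t_x\mapsto t_{\sigma(x)}$ is left $J$-linear.

For rotation, take $X=Y=W$ and $\sigma(x)=x\omega$. Since $C_xC_{\omega^{\pm1}}=C_{x\omega^{\pm1}}$, we have $x\omega\sim_Rx$ and $f(t_x)=t_x\cdot C_\omega$. This is left $J$-linear by (K5).

For a Knuth move in positions $i,i+1,i+2$, let $\{r,s\}=\{s_i,s_{i+1}\}$ with $wr<w$. Put
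$$X=\{x:xr<x,\ xs>x\},\qquad Y=\{x:xs<x,\ xr>x\}.$$
These are unions of left cells by (K1). On a coset $u\langle r,s\rangle$ with shortest element $u$, the Knuth move is
$$\sigma:\quad ur\mapsto urs,\qquad usr\mapsto us.$$
Thus $\sigma(x)$ is the unique element of $\{xr,xs\}\cap Y$.

For $x\in X$, (K1) shows that the part of $C_xC_s$ indexed by $Y$ is exactly $C_{\sigma(x)}$. So $\sigma(x)\le_Rx$, and interchanging $r$ and $s$ gives $\sigma(x)\sim_Rx$. Therefore
$$f(t_x)=(t_x\cdot C_s)\sum_{e\in\mathcal D\cap Y}t_e,$$
which is left $J$-linear by (K5).

In either case, let $d\in\mathcal D\cap X$. Since $f(t_d)$ is a basis element, $f(Jt_d)=Jf(t_d)$ lies in a single summand $Jt_e$. The same argument applies to $f^{-1}$, so $f(Jt_d)=Jt_e$. For $d=d_w$ we have $e=d_{w'}$, because $f(t_w)=t_{w'}$. ∎

**Lemma 2.** *Every element can be made increasing by finitely many moves.*

*Proof.* Write the window as a concatenation $UV$, where $V=b_1\cdots b_k$ is increasing and $1\le k<n$. It suffices to reach a window whose last $k+1$ entries increase.

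Rotate. This removes the first entry $a$ of $U$ and places $c=a+n$ after $V$. If $c>b_k$, we are done.

Otherwise, let $b_j$ be the least entry of $V$ greater than $c$. Move $c$ left past $b_k,\dots,b_{j+1}$. Each swap is a Knuth move, as witnessed by the entry just left of the pair. Then move $b_j$ left past $b_{j-1},\dots,b_1$. Each of these swaps is witnessed by the entry just right of the pair. The effect is
$$b_1\cdots b_k\,c\ \longmapsto\ b_j\ \,b_1\cdots b_{j-1}\,c\,b_{j+1}\cdots b_k.$$
Regard $b_j$ as the last entry of the new $U$, and the final $k$ entries as the new $V$. The new $V$ is increasing, so we can repeat the step.

Each such step removes the first entry $a$ of $U$ and appends to $U$ an entry larger than $a+n$. So $\min U$ grows by more than $n$ every $n-k$ steps. Meanwhile, $\max V$ never grows. Hence the case $c>b_k$ eventually occurs. ∎

For example, with $n=3$,
$$[3,2,1]\to[2,1,6]\to[1,6,5]\to[6,1,5]\to[1,5,9].$$

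**Lemma 3.** *If $x$ and $x^{-1}$ are both increasing, then $d_x=d_{x^{-1}}$.*

*Proof.* Let $\rho(i)=n+1-i$ for $i\in\mathbb Z$, and put $\theta(w)=\rho w^{-1}\rho$. Then $\theta(s_i)=s_{n-i}$ and $\theta(\omega)=\omega$. So $\theta$ is a length-preserving anti-automorphism of $W$. It interchanges $\sim_L$ with $\sim_R$ and preserves $S_n=\langle s_1,\dots,s_{n-1}\rangle$.

Every double coset $S_nwS_n$ contains a translation $[1+n\lambda_1,\dots,n+n\lambda_n]$. Applying $\theta$ reverses $(\lambda_1,\dots,\lambda_n)$, which gives an $S_n$-conjugate translation. Thus $\theta$ preserves each double coset, and so fixes its unique shortest element.

By the standard description of parabolic double cosets, $w$ is that shortest element exactly when $w$ and $w^{-1}$ are both increasing. This holds for $x$ by hypothesis. It also holds for $d_x$, which is an involution in the left cell of $x$. Applying $\theta$ to $x\sim_Ld_x$ therefore gives $x\sim_Rd_x$, that is, $x^{-1}\sim_Ld_x$. ∎

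**Proposition 4.** *If $d,e\in\mathcal D$ lie in the same two-sided cell, then $d\approx e$.*

*Proof.* Let $w\in W$. By Lemma 2, move $w$ to an increasing element $y$, and then move $y^{-1}$ to an increasing element $x$. Lemma 1 gives $y^{-1}\sim_Lw^{-1}$ and $x^{-1}\sim_Ly$. In particular, $x^{-1}$ is increasing. By Lemmas 1 and 3,
$$d_w\approx d_y=d_{x^{-1}}=d_x\approx d_{y^{-1}}=d_{w^{-1}}.$$
So the $\approx$-class of $d_w$ is constant on right cells as well as on left cells. It is therefore constant on two-sided cells. ∎

## 4. Proof of the theorem

### The table algebras

Let $\Lambda$ be the set of two-sided cells, ordered by $\le_{LR}$, and put $M(c)=\mathcal D\cap c$. These sets are finite by (K3).

Each $c\in\Lambda$ contains an increasing element $y$, by Lemmas 1 and 2. Fix one, and put $o=d_y$. Define
$$\Gamma(c)=t_oJt_o,\qquad B(c)=\{t_w:d_w=d_{w^{-1}}=o\},\qquad \bar b=b^*.$$
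By (K4), this is a normalized table algebra with identity $t_o$.

If $t_w\in B(c)$, then $w$ and $w^{-1}$ are increasing. So the anti-automorphism of $J$ induced by the map $\theta$ of Lemma 3 fixes $B(c)$ pointwise. Hence $\Gamma(c)$ is commutative.

### The labelling

For each $d\in M(c)$, Proposition 4 provides a basis-preserving isomorphism $f_d:Jt_o\to Jt_d$. By $J$-linearity, $f_d$ and $f_d^{-1}$ are right multiplication by the basis elements
$$u_d=f_d(t_o)\in t_oJt_d,\qquad u_d'=f_d^{-1}(t_d)\in t_dJt_o.$$
Thus $u_du_d'=t_o$ and $u_d'u_d=t_d$.

By the symmetry of $\gamma$ in (K4), the first equation shows that $u_d$ occurs in $t_o(u_d')^*=(u_d')^*$. Hence $u_d'=u_d^*$. Since the $t_d$ are orthogonal,
$$u_du_e^*=\delta_{d,e}\,t_o,\qquad u_d^*u_d=t_d\qquad(d,e\in M(c)).\tag{1}$$

For $b\in\mathcal A\otimes\Gamma(c)$, put
$$t^b_{d,e}=u_d^*\,b\,u_e.$$
Right multiplication by $u_e$ maps the basis of $Jt_o$ bijectively onto that of $Jt_e$. Applying $*$, left multiplication by $u_d^*$ maps the basis of $t_oJ$ bijectively onto that of $t_dJ$. These maps restrict to basis-preserving isomorphisms
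$$t_oJt_o\longrightarrow t_oJt_e\longrightarrow t_dJt_e.$$
So each $t_w$ with $w\in c$ equals $t^b_{d,e}$ for exactly one triple $(d,b,e)\in M(c)\times B(c)\times M(c)$. For that triple, define
$$C^b_{d,e}=C_w.$$

From (1) we obtain
$$t^b_{d,e}\,t^{b'}_{d',e'}=\delta_{e,d'}\,t^{bb'}_{d,e'},\qquad (t^b_{d,e})^*=t^{\bar b}_{e,d},\qquad t^1_{d,d}=t_d.\tag{2}$$
Products of basis elements of $J$ from different two-sided cells vanish, again because the $t_d$ are orthogonal.

### The axioms

**(A1)** We have just constructed the labelling, and the identity of $H$ is the basis element $C_1$.

**(A2)** By the second formula in (2), the required map is the anti-automorphism $C_w\mapsto C_{w^{-1}}$.

**(A3)** Let $h\in H$ and $d\in M(c)$. Since $u_d^*=u_d^*t_o$, (K5) gives $h\cdot u_d^*\in\mathcal A\otimes Jt_o$. The elements $u_{d'}^*b$, with $d'\in M(c)$ and $b\in B(c)$, form the basis of $Jt_o$. So we can write
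$$h\cdot u_d^*=\sum_{d'\in M(c)}u_{d'}^*\,r_h(d',d),\qquad r_h(d',d)\in\mathcal A\otimes\Gamma(c).$$
Multiplying on the right by $bu_e$ and using (K5) again gives
$$h\cdot t^b_{d,e}=\sum_{d'\in M(c)}t^{\,r_h(d',d)b}_{d',e}.$$
The left side represents $hC^b_{d,e}$ modulo strictly lower two-sided cells, so this is (A3).

**(A4)** The numbers $\gamma$ are the structure constants of $J$. The axiom is therefore read off from the first formula in (2).

**(A5)** Let $\tau(h)$ be the coefficient of $T_1$ in $h$. It is invariant under $*$, and it is a trace by the standard identity $\tau(T_xT_y)=\delta_{xy,1}$. By (K3),
$$\tau(v^{\mathbf a(w)}C_w)=v^{\mathbf a(w)}p_{1,w}\equiv
\begin{cases}1&\text{if }w\in\mathcal D,\\0&\text{otherwise}\end{cases}
\pmod{v^{-1}\mathbb Z[v^{-1}]}.$$
The third formula in (2) says that $C^1_{d,d}=C_d$ for every $d\in\mathcal D$. This proves (A5), and it shows that the distinguished involutions of the tabular basis are exactly Lusztig's. ∎

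**Remark.** As in Green's table datum, $\Lambda$ is the poset of two-sided cells, $M(c)$ indexes the left cells in $c$, and $\Gamma(c)$ is the based ring of a left cell intersected with its inverse. The labelling of $\Lambda$ by partitions [S, L1] and the identification of $\Gamma(c)$ with a representation ring [X] are separate results. The theorem does not assert them, and we neither use nor reprove them.
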